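\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\begin{document}

\title{A Canonical Form for Unitary Congruence\\ of Arbitrary Complex Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn and Sergeichuk found a canonical form under unitary congruence for the complex matrices $A$ such that $\bar AA$ is normal. We remove the hypothesis. Every square complex matrix is unitarily congruent to a direct sum of indecomposable canonical blocks, unique up to their order. The blocks of each size fill finitely many convex cones. An explicit recursion lists these cones and describes each by linear equations and positive definiteness conditions on the entries.

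An $n$-by-$n$ matrix is brought to its canonical representative by at most $4n-3$ elementary reductions. The blocks are of three types, and we find the exact number of parameters for each type and size. The same construction gives canonical forms for all real matrices under orthogonal similarity and for all quaternion matrices under unitary similarity.
\end{abstract}

\section{Introduction}

We construct a canonical form under unitary congruence for all square complex matrices. Horn and Sergeichuk \cite[Theorem 7.1]{HS} obtained one, with blocks of sizes one and two, when $\bar AA$ is normal. They obtained a parallel form under unitary *congruence when $A^2$ is normal. In the second problem the hypothesis can be avoided by using Littlewood's algorithm \cite{Lit,Ser}. In the first, the general results that we know of are block triangular forms, which are not unique, and tests that compare two given matrices.

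The unrestricted problem is unitarily wild \cite{HS}, so one cannot expect a short list of blocks. On the other hand, it is trivial to select one matrix from each class: the classes are compact, so each has a lexicographically largest member. The task is to say what the selected matrices are and how to reach them. Our main result, Theorem \ref{main}, does both. It presents the canonical matrices of each size as a finite disjoint union of explicitly generated convex cones, and it gives a finite reduction algorithm.

Like Littlewood, we reduce one submatrix at a time and then allow only the transformations that preserve the reduction. Under unitary congruence, these transformations involve orthogonal and symplectic groups as well as unitary groups. A submatrix may therefore be multiplied on its two sides by groups of different types, and then it has no singular value decomposition. We overcome this in two steps. Lemma \ref{mixed} treats the case in which one of the groups is unitary. Lemma \ref{separated} shows that, if the submatrices are taken in a suitable order, the remaining case never arises.

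We then count the parameters in the canonical blocks, recover the theorem of Horn and Sergeichuk, and treat real matrices, quaternion matrices, and tuples of matrices.

\section{Notation and definitions}

We write $M_{p,m}$ for the complex $p$-by-$m$ matrices and put $M_n=M_{n,n}$. A submatrix may have no rows or no columns. The null space of $X$ is $N(X)$, and $P\succ0$ means that $P$ is Hermitian and positive definite.

A unitary matrix $U$ acts by \emph{unitary congruence} as $A\mapsto U^*A\bar U$ and by \emph{unitary *congruence} as $A\mapsto U^*AU$. The \emph{stabilizer} of $A$ consists of the transformations that fix it. A matrix is \emph{indecomposable} if it is not unitarily congruent to a direct sum of smaller square matrices.

By a \emph{cone} we mean a nonempty set of the form
\[
\{X\in L:\Phi_1(X)\succ0,\ \dots,\ \Phi_r(X)\succ0\},\qquad r\ge0,
\]
in which $L$ is a finite-dimensional real vector space and each $\Phi_j$ is a real-linear map from $L$ to Hermitian matrices. A cone is convex and open in its span $L$. Its \emph{dimension} is $\dim L$.

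We handle real, complex, and quaternion matrices together by means of a \emph{type} $\epsilon\in\{0,1,-1\}$. Let
\[
\Gamma=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
J=J_m=\begin{cases}I_m&\text{if }\epsilon=1,\\ \Gamma\oplus\dots\oplus\Gamma\in M_m&\text{if }\epsilon=-1.\end{cases}
\]
Whenever $\epsilon=-1$, the size $m$ is understood to be even. For $\epsilon=\pm1$ the map $\JJ x=J\bar x$ is antiunitary and $\JJ^2=\epsilon I$. A matrix $X$ is \emph{$\epsilon$-real} if $J\bar X=XJ$, that is, if it commutes with $\JJ$. Every complex matrix counts as $0$-real. The $1$-real matrices are the real matrices, and the $(-1)$-real matrices are the usual complex representations of quaternion matrices.

Let $\UU_\epsilon(m)$ be the group of $\epsilon$-real unitary matrices in $M_m$. For $\epsilon=0,1,-1$ it is the unitary, orthogonal, and compact symplectic group, respectively. We say that its members have \emph{type} $\epsilon$.

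We use three standard facts for $\epsilon=\pm1$. Each matrix is uniquely $X_1+iX_2$ with $X_1,X_2$ both $\epsilon$-real. The polar factors of a nonsingular $\epsilon$-real matrix are $\epsilon$-real, by their uniqueness. Each $\JJ$-invariant subspace has a $\JJ$-invariant orthogonal complement, and it has an orthonormal basis whose vectors are the columns of an $\epsilon$-real matrix; take real vectors if $\epsilon=1$ and pairs $x,-\JJ x$ if $\epsilon=-1$.

Define a unitary matrix $F\in M_{2b}$ by
\[
F=\frac1{\sqrt2}\begin{bmatrix}I_b&I_b\\ iI_b&-iI_b\end{bmatrix}\ \ (\epsilon=1),\qquad
F=[e_1\ e_3\ \dots\ e_{2b-1}\ e_2\ e_4\ \dots\ e_{2b}]\ \ (\epsilon=-1).
\]
In both cases
\begin{equation}\label{F}
J\bar F=F\hat J,\qquad \hat J:=\begin{bmatrix}0&I_b\\ \epsilon I_b&0\end{bmatrix}.
\end{equation}
Put $E=[I_b\ \ 0]F^*\in M_{b,2b}$, and put $W^\diamond=F(W\oplus\bar W)F^*$ for $W\in M_b$.

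\begin{lemma}\label{double}
Let $\epsilon=\pm1$.

\noindent(a) The $\epsilon$-real matrices in $M_{2b}$ are the matrices
\[
F\begin{bmatrix}Y&Z\\ \epsilon\bar Z&\bar Y\end{bmatrix}F^*,\qquad Y,Z\in M_b.
\]
In particular, $W^\diamond$ is $\epsilon$-real, and $EW^\diamond=WE$.

\noindent(b) The map $\Pi\mapsto E\Pi$ is a real-linear bijection from the $\epsilon$-real matrices in $M_{2b}$ onto $M_{b,2b}$.

\noindent(c) If $\Pi\in M_{2b}$ is $\epsilon$-real, then $N(\Pi)=N(E\Pi)\cap\JJ N(E\Pi)$.
\end{lemma}

\begin{proof}
By (\ref{F}), $FXF^*$ is $\epsilon$-real if and only if $\hat J\bar X=X\hat J$. Comparing blocks gives (a), and (b) follows because $E\Pi=[Y\ \ Z]F^*$. The space $N(E)$ is spanned by the last $b$ columns of $F$, and (\ref{F}) shows that $\JJ N(E)$ is spanned by the first $b$. Thus $N(E)\cap\JJ N(E)=0$. Taking preimages under $\Pi$, which commutes with $\JJ$, gives (c).
\end{proof}

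\section{Five elementary reductions}

Our algorithm meets five kinds of \emph{elementary problems}. Each consists of a real vector space $\XX$ and a group of transformations of it. In kinds 1 and 3 we allow $\epsilon\in\{0,1,-1\}$; in the others $\epsilon=\pm1$.
\begin{center}
\begin{tabular}{clll}
kind&members of $\XX$&transformation&types\\ \hline
1&$\epsilon$-real, $p$-by-$m$&$U^*XV$&$U:\epsilon$, \ $V:\epsilon$\\
2&complex, $p$-by-$m$&$U^*XV$&$U:0$, \ $V:\epsilon$\\
3&$\epsilon$-real, Hermitian, trace zero&$U^*XU$&$U:\epsilon$\\
4&$\epsilon$-real, skew Hermitian&$U^*XU$&$U:\epsilon$\\
5&complex, $X^T=\epsilon X$&$U^*X\bar U$&$U:0$
\end{tabular}
\end{center}
For each kind we specify \emph{reduced matrices} and \emph{residual groups}. Below, $t\ge0$ and $\sigma_1>\dots>\sigma_t>0$, and all partitions are conformal.

\medskip\noindent\emph{Kind 1.} The reduced matrices are $\sigma_1I_{k_1}\oplus\dots\oplus\sigma_tI_{k_t}\oplus0$. The residual group consists of
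\[
U=W_1\oplus\dots\oplus W_t\oplus U_0,\qquad V=W_1\oplus\dots\oplus W_t\oplus V_0,
\]
with all summands of type $\epsilon$.

\medskip\noindent\emph{Kind 2.} The reduced matrices are
\begin{equation}\label{mixedform}
\begin{bmatrix}0&E\Pi&R\\0&0&P\\0&0&0\end{bmatrix},\qquad \Pi\succ0\ \text{is $\epsilon$-real},\quad P\succ0,\quad R\text{ is arbitrary}.
\end{equation}
The block rows have sizes $b$, $a$, $p-a-b$, and the block columns have sizes $m-a-2b$, $2b$, $a$. The residual group consists of
\begin{equation}\label{mixedgroup}
U=W_1\oplus W_2\oplus U_0,\qquad V=V_0\oplus W_1^\diamond\oplus W_2,
\end{equation}
with $W_1,U_0$ of type $0$ and $W_2,V_0$ of type $\epsilon$.

\medskip\noindent\emph{Kind 3.} The reduced matrices are $\lambda_1I_{k_1}\oplus\dots\oplus\lambda_tI_{k_t}$ with $\lambda_1>\dots>\lambda_t$ and trace zero. The residual group consists of $U=W_1\oplus\dots\oplus W_t$, with each $W_j$ of type $\epsilon$.

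\medskip\noindent\emph{Kind 4.} The reduced matrices are $\sigma_1(iI_{k_1})^\diamond\oplus\dots\oplus\sigma_t(iI_{k_t})^\diamond\oplus0$. The residual group consists of $U=W_1^\diamond\oplus\dots\oplus W_t^\diamond\oplus U_0$, with each $W_j$ of type $0$ and $U_0$ of type $\epsilon$.

\medskip\noindent\emph{Kind 5.} The reduced matrices are $\sigma_1J_{k_1}\oplus\dots\oplus\sigma_tJ_{k_t}\oplus0$. The residual group consists of $U=W_1\oplus\dots\oplus W_t\oplus U_0$, with each $W_j$ of type $\epsilon$ and $U_0$ of type $0$.

\medskip
A \emph{pattern} is the set $\Omega$ of reduced matrices with given integer parameters $k_1,\dots,k_t$ or $a,b$. Each elementary problem has finitely many patterns, and each pattern is a cone. One of them is $\{0\}$, whose residual group is the whole group. We need the following properties.
\begin{itemize}
\item[(R1)] Every $X\in\XX$ is equivalent to a reduced matrix.
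\item[(R2)] The residual group of $\Omega$ maps $\Omega$ onto itself. If a transformation takes a member of $\Omega$ to a member of a pattern $\Omega'$, then $\Omega'=\Omega$ and the transformation belongs to the residual group.
\item[(R3)] If a member of the closure of $\Omega$ is equivalent to a member of $\Omega$, then it belongs to $\Omega$.
\end{itemize}

\begin{lemma}\label{classical}
The problems of kinds 1, 3, 4, and 5 have properties (R1)--(R3).
\end{lemma}

\begin{proof}
For kinds 1 and 3, (R1) is the singular value decomposition and the spectral theorem for real, complex, and quaternion matrices \cite{HJ,Zhang}. For kind 5 it is the theorem of Autonne and Takagi ($\epsilon=1$) and of Hua ($\epsilon=-1$); see \cite[Section 4.4]{HJ} and \cite{Hua}. In kind 4, $\JJ$ preserves $N(X)$ and interchanges the eigenspaces of $X$ for $i\sigma$ and $-i\sigma$. Let the columns of $Q$ be an orthonormal basis of the first of these eigenspaces. By (\ref{F}), $Q'=[Q\ \ \epsilon J\bar Q]F^*$ is $\epsilon$-real. It has orthonormal columns, and $XQ'=\sigma Q'(iI)^\diamond$. These matrices and an $\epsilon$-real orthonormal basis of $N(X)$ make up the required $U$.

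A reduced matrix is determined by its singular values, or by its eigenvalues in kind 3. Hence equivalent reduced matrices are equal. Suppose that a transformation fixes a reduced matrix $X$. In kind 1, $U$ commutes with $XX^*$ and $V$ commutes with $X^*X$. In kinds 3 and 4, $U$ commutes with $X$, and in kind 5 it commutes with $XX^*$. So $U$ and $V$ are block diagonal. Comparing diagonal blocks, and using Lemma \ref{double}(a) in kind 4, gives exactly the residual group. This proves (R2).

A matrix in the closure of $\Omega$ but not in $\Omega$ has fewer than $t$ distinct positive singular values, or fewer than $t$ distinct eigenvalues in kind 3. This proves (R3).
\end{proof}

\medskip
The problem of kind 2 has no equally simple canonical form. For example, if $\epsilon=1$, then classifying the matrices $P$ in (\ref{mixedform}) under the residual group amounts to classifying real matrices $\operatorname{Re}P+\operatorname{Im}P$ under orthogonal similarity. For this reason we leave $\Pi$, $P$, and $R$ to be reduced in later steps.

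\begin{lemma}\label{mixed}
The problem of kind 2 has properties (R1)--(R3).
\end{lemma}

\begin{proof}
For $X\in M_{p,m}$ put
\[
N=N(X),\qquad N_0=N\cap\JJ N,\qquad N_1=N+\JJ N.
\]
The spaces $N_0$ and $N_1$ are $\JJ$-invariant. The integers
\[
b=\dim N_1-\dim N=\dim N-\dim N_0,\qquad a=m-\dim N_1
\]
are unchanged by the allowed transformations, because $V$ commutes with $\JJ$. We have $\dim XN_1=b$ and $\operatorname{rank}X=a+b$.

\emph{(R1).} Choose $V\in\UU_\epsilon(m)$ whose columns are adapted to the chain $N_0\subseteq N_1\subseteq\mathbb C^m$. Choose a unitary $U$ whose columns are adapted to $XN_1\subseteq X\mathbb C^m\subseteq\mathbb C^p$. Then
\[
U^*XV=\begin{bmatrix}0&X_{12}&R\\0&0&X_{23}\\0&0&0\end{bmatrix}
\]
has the block sizes in (\ref{mixedform}). Since its rank is $a+b$, the block $X_{23}$ is nonsingular. Write $X_{12}=E\Pi_0$ with $\Pi_0$ $\epsilon$-real. The second block column of $V$ is orthogonal to $N_0$, so $N(X_{12})\cap\JJ N(X_{12})=0$. Lemma \ref{double}(c) now shows that $\Pi_0$ is nonsingular.

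Take polar decompositions $\Pi_0=\Pi\Theta$ and $X_{23}=\Theta'P$. The unitary matrix $\Theta$ is $\epsilon$-real. Multiplying the second block column by $\Theta^*$ on the right and the second block row by $\Theta'^*$ on the left gives (\ref{mixedform}).

\emph{(R2).} The transformations (\ref{mixedgroup}) replace $\Pi$ by $(W_1^\diamond)^*\Pi W_1^\diamond$ and $P$ by $W_2^*PW_2$, so they preserve the pattern.

Let $X$ have the form (\ref{mixedform}). Then $N=\mathbb C^{m-a-2b}\oplus N(E\Pi)\oplus0$. The space $N(E\Pi)$ has dimension $b$, and by Lemma \ref{double}(c) it is complementary to $\JJ N(E\Pi)$ in $\mathbb C^{2b}$. Hence $N_0$ and $N_1$ are the coordinate subspaces given by the first block column and the first two block columns. Similarly, $XN_1$ and $X\mathbb C^m$ are given by the first block row and the first two block rows. In particular, the parameters $a,b$ of the pattern are the invariants defined above.

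Suppose that $X'=U^*XV$ is also reduced, with blocks $\Pi'$ and $P'$. It has the same pattern, and $U$ and $V$ preserve the two chains of coordinate subspaces. Since they are unitary,
\[
U=W_1\oplus U_2\oplus U_0,\qquad V=V_0\oplus V_1\oplus W_2.
\]
Now $E\Pi'=W_1^*E\Pi V_1=E(W_1^\diamond)^*\Pi V_1$, so Lemma \ref{double}(b) gives
\[
\Pi'=\bigl((W_1^\diamond)^*V_1\bigr)\bigl(V_1^*\Pi V_1\bigr).
\]
Uniqueness of the polar decomposition forces $V_1=W_1^\diamond$. In the same way, $P'=U_2^*PW_2$ forces $U_2=W_2$. This is (\ref{mixedgroup}).

\emph{(R3).} Consider a matrix in the closure of the pattern but not in the pattern. Either $P$ or $\Pi$ is singular. If $P$ is singular, the rank is less than $a+b$. If $\Pi$ is singular, then $\dim N_0>m-a-2b$. In either case an invariant differs from that of the pattern.
\end{proof}

\medskip
The next lemma will ensure that our list of cones has no empty entries.

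\begin{lemma}\label{irreducible}
In each elementary problem, (a) the only invariant real subspaces are $0$ and $\XX$, and (b) the only matrix fixed by the whole group is $0$.
\end{lemma}

\begin{proof}
\emph{Kinds 1 and 2.} The singular value decomposition shows that each square $\epsilon$-real matrix is a real linear combination of members of $\UU_\epsilon$. An invariant subspace is therefore closed under left and right multiplication by all $\epsilon$-real matrices in kind 1, and by all complex matrices in kind 2. This implies (a). Taking $U=-I$ and $V=I$ gives (b).

\emph{Kinds 4 and 5.} Let $D=[i]^\diamond$ in kind 4, and let $D=[1]$ or $\Gamma$ in kind 5. The class of $X$ is determined by its singular values. Hence it contains a matrix $s_1D\oplus\dots\oplus s_rD$ with real $s_j$, followed by $[0]$ if the sizes require it, and the $s_j$ may be permuted and their signs changed freely. Thus $-X$ is equivalent to $X$, which gives (b). A nonzero invariant subspace contains the difference of two such matrices that differ in one sign. So it contains the matrix with parameters $(1,0,\dots,0)$, then all of these direct sums, and then all of $\XX$.

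\emph{Kind 3.} Use $D=I_2$ if $\epsilon=-1$ and $D=[1]$ otherwise. Now $\sum s_j=0$, and the $s_j$ may be permuted. If $X\neq0$, some transposition changes the list, which gives (b). The difference is a nonzero multiple of a permutation of $(1,-1,0,\dots,0)$. These permutations span all lists with sum zero, which gives (a).
\end{proof}

\section{Frames and coordinates}

A frame records the transformations that remain available at some stage of the reduction. It has a finite set of \emph{labels} $v$, each with a type $\epsilon_v$ and a size $m_v>0$. It also has a unitary matrix $T\in M_n$, whose columns are divided into consecutive \emph{strips}. Strip $k$ has a label $v(k)$ and size $m_{v(k)}$, and it is either \emph{plain} or \emph{conjugated}. Every label occurs on some strip. The \emph{group of the frame} is
\[
G=\bigl\{T(\tilde U_1\oplus\dots\oplus\tilde U_s)T^*:\ U_v\in\UU_{\epsilon_v}(m_v)\text{ for each label }v\bigr\},
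\]
in which $\tilde U_k=U_{v(k)}$ for a plain strip and $\tilde U_k=\bar U_{v(k)}$ for a conjugated strip. Thus $G\cong\prod_v\UU_{\epsilon_v}(m_v)$.

It costs nothing to reduce a tuple $\bA=(A_1,\dots,A_h)$ of matrices in $M_n$, each of which is declared to transform either by unitary congruence or by unitary *congruence. We write $\bA^g$ for the result of applying $g\in G$. For the main theorem, $\bA$ is one matrix under unitary congruence.

Partition $T^*A_j\bar T$ (for congruence) or $T^*A_jT$ (for *congruence) according to the strips. We call the resulting submatrices the \emph{cells} of $\bA$. A cell $X$ that joins strips with labels $u$ and $v$ transforms as $X\mapsto Y^*XZ$, with $Y\in\{U_u,\bar U_u\}$ and $Z\in\{U_v,\bar U_v\}$. The cell is \emph{forbidden} if $\epsilon_u\epsilon_v=-1$. We normalize each of the other cells by the following steps, updating $Y$ and $Z$ after each one.
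\begin{itemize}
\item[(i)] If $\epsilon_u\ne0=\epsilon_v$, replace $X$ by $X^*$ and interchange $u$ and $v$.
\item[(ii)] If $Y=\bar U_u$, replace $X$ by $\bar X$.
\item[(iii)] If $\epsilon_v\neq0$ and $Z=\bar U_v$, replace $X$ by $XJ^{-1}$.
\end{itemize}
Since $\bar U_v=J^{-1}U_vJ$ in (iii), the normalized cell transforms as $U_u^*XU_v$ or, only if $\epsilon_u=\epsilon_v=0$, as $U_u^*X\bar U_v$. We extract \emph{coordinates} from it as follows. When $\epsilon_u=\epsilon_v=\epsilon\ne0$, write $X=X_1+iX_2$ with $X_1,X_2$ both $\epsilon$-real.
\begin{itemize}
\item If $u\ne v$ and $\epsilon_u=\epsilon_v=0$, take $X$ (kind 1).
\item If $u\ne v$ and $\epsilon_u=\epsilon_v\ne0$, take $X_1$ and $X_2$ (kind 1).
\item If $\epsilon_u=0\ne\epsilon_v$, take $X$ (kind 2).
\item If $u=v$ and $\epsilon_v\ne0$, take the traceless Hermitian parts of $X_1$ and $X_2$ (kind 3) and their skew-Hermitian parts (kind 4).
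\item If $u=v$, $\epsilon_v=0$, and $X\mapsto U_v^*XU_v$, write $X=H_1+iH_2$ with $H_1,H_2$ Hermitian, and take the traceless parts of $H_1$ and $H_2$ (kind 3).
\item If $u=v$, $\epsilon_v=0$, and $X\mapsto U_v^*X\bar U_v$, take the symmetric and skew-symmetric parts of $X$ (kind 5).
\end{itemize}
Each coordinate is a real-linear function $\phi(\bA)$ with values in the space of an elementary problem of the stated kind. The group $G$ induces on it exactly the transformations of that problem.

We order the coordinates \emph{first by kind}. Ties are broken by the index $j$ of $A_j$, then by the position of the cell (row by row), and then by the order in the list above.

\begin{lemma}\label{fixed}
(a) If all coordinates and all forbidden cells of $\bA$ are zero, then $G$ fixes $\bA$.

\noindent(b) If $G$ fixes $\bA$, then all coordinates of $\bA$ are zero.
\end{lemma}

\begin{proof}
In (a), each normalized cell is zero, or it is a scalar matrix that transforms as $U_v^*XU_v$. Part (b) follows from Lemma \ref{irreducible}(b).
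\end{proof}

\medskip
Let $\phi$ be a coordinate and let $\Omega\ne\{0\}$ be one of its patterns. The members of $G$ that act on $\phi$ by the residual group of $\Omega$ form the group of a \emph{refined frame}. To obtain this frame, replace the one or two labels involved by one new label for each nonempty independent summand $W_j,U_0,V_0$, and subdivide their strips accordingly. A summand $W^\diamond=F(W\oplus\bar W)F^*$ yields two strips, one plain and one conjugated, after $F$ (or $\bar F$, in a conjugated strip) is absorbed into $T$. Thus $T$ changes only by a factor that is block diagonal with respect to the old strips. For $\Omega=\{0\}$, the refined frame is the old frame.

The \emph{weight} of a frame is the positive integer
\[
w=\sum_vc_v(2m_v-1),\qquad c_v=2\text{ if }\epsilon_v=0,\quad c_v=1\text{ otherwise}.
\]

\begin{lemma}\label{weight}
If $\Omega\ne\{0\}$, the refined frame has smaller weight.
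\end{lemma}

\begin{proof}
Write $w=w_1-w_2$ with $w_1=2\sum c_vm_v$ and $w_2=\sum c_v$. In kind 1, if $c$ is the common value of $c_u$ and $c_v$, then $w_1$ falls by $2c\sum k_j\ge2c$ and $w_2$ falls by at most $c$. In kind 2, $w_1$ falls by $4(a+b)\ge4$ and $w_2$ falls by at most $2$. In kinds 3 and 4, $w_1$ is unchanged and $w_2$ rises. In kind 5, $w_1$ falls by $2\sum k_j\ge2$ and $w_2$ falls by at most $1$.
\end{proof}

\section{The reduction algorithm}

A \emph{problem} $(G,L)$ consists of a frame with group $G$ and a $G$-invariant real vector space $L$ of tuples. It is \emph{terminal} if every coordinate vanishes on $L$. Otherwise, let $\phi$ be the first coordinate that does not vanish identically on $L$. For each pattern $\Omega$ of $\phi$ we define a \emph{derived problem} $(G',L')$. Its frame is the refined frame, and
\[
L'=\{\bA\in L:\phi(\bA)\in\operatorname{span}_{\mathbb R}\Omega\}.
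\]
This space is $G'$-invariant by (R2).

A problem is \emph{separated} if its labels can be divided into two sets $\Lambda_1$ and $\Lambda_{-1}$, possibly empty, with these two properties. Each label in $\Lambda_\epsilon$ has type $0$ or $\epsilon$, and each cell that joins the two sets vanishes on $L$. All forbidden cells then vanish on $L$. A problem with one label is separated.

\begin{lemma}\label{separated}
Every problem derived from a separated problem is separated.
\end{lemma}

\begin{proof}
Suppose that $\phi$ has kind 1, 2, 3, or 4. Since $\phi$ does not vanish on $L$, the labels that it involves lie in one set $\Lambda_\epsilon$. Each new label has type $0$ or the type of one of those labels, so we may put all the new labels in $\Lambda_\epsilon$. Each new cell that joins the two sets is obtained from an old such cell by a fixed change of bases and a subdivision. It therefore vanishes on $L$.

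Suppose that $\phi$ has kind 5, with parameter $\epsilon$, and involves the label $v$ of type $0$. By our ordering, all coordinates of kinds 1 and 2 vanish on $L$. So do the forbidden cells. Hence every cell that joins two different labels vanishes on $L$, and we are free to move $v$ into $\Lambda_\epsilon$. The new labels have type $0$ or $\epsilon$, and we put them in $\Lambda_\epsilon$.
\end{proof}

\medskip
Passing to a derived problem lowers the weight if $\Omega\ne\{0\}$. If $\Omega=\{0\}$, it keeps the frame and lowers $\dim L$. Hence repeated derivation produces a finite tree, which depends only on the initial problem. Consider a path
\[
(G_0,L_0),\ (G_1,L_1),\ \dots,\ (G_r,L_r)
\]
from the initial problem to a terminal one, and let $\phi_j$ and $\Omega_j$ be the coordinate and the pattern used in step $j$. We associate with this path the set and the group
\begin{equation}\label{cone}
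\KK=\{\bA\in L_0:\ \phi_1(\bA)\in\Omega_1,\ \dots,\ \phi_r(\bA)\in\Omega_r\},\qquad G_\KK=G_r.
\end{equation}

A given $\bA\in L_0$ can be reduced without constructing the tree.

\medskip\noindent\textbf{Algorithm.} Find the first coordinate that is nonzero at $\bA$. Apply a member of the current group that takes this coordinate to a reduced matrix, using Lemma \ref{classical} or Lemma \ref{mixed}. Pass to the refined frame. Repeat until all coordinates are zero.

\medskip
We call each repetition an \emph{elementary reduction}.

\begin{theorem}\label{general}
Let $(G_0,L_0)$ be a separated problem of weight $w$.

\noindent(a) For every path, the set $\KK$ in (\ref{cone}) is a cone whose span is $L_r$. In particular, it is nonempty. Different paths give disjoint cones.

\noindent(b) Each $\bA\in L_0$ is $G_0$-equivalent to exactly one member $\bC(\bA)$ of the union of these cones. The algorithm finds it in at most $w-1$ elementary reductions.

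\noindent(c) The stabilizer in $G_0$ of every member of $\KK$ is $G_\KK$.

\noindent(d) For each $\KK$, the map $\bA\mapsto\bC(\bA)$ is continuous on $\{\bA:\bC(\bA)\in\KK\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{separated}, all problems in the tree are separated. By Lemma \ref{fixed}(a), the group of a terminal problem fixes its space pointwise.

\emph{The sets are cones.} We have $\KK\subseteq L_r$. On $L_r$, each $\phi_j$ takes values in the span of $\Omega_j$, so $\KK$ is defined in $L_r$ by positive definiteness conditions. We prove that $\KK\ne\varnothing$ by induction on $r$; the case $r=0$ is trivial.

The space $\phi_1(L_0)$ is nonzero and invariant. By Lemma \ref{irreducible}(a), some $\bA\in L_0$ has $\phi_1(\bA)\in\Omega_1$. Let $\bB$ be the average of $\bA^g$ over the compact group $G_1$. An average of positive definite matrices is positive definite, so $\phi_1(\bB)\in\Omega_1$. For $j\ge2$ the group $G_{j-1}\subseteq G_1$ fixes $\bB$, so $\phi_j(\bB)=0$ by Lemma \ref{fixed}(b). By induction, some $\bC\in L_1$ has $\phi_j(\bC)\in\Omega_j$ for all $j\ge2$. Since $\phi_1(\bC)$ lies in the span of $\Omega_1$, we have $\bC+t\bB\in\KK$ for all large $t$.

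\emph{Existence.} Suppose that $\bA\in L_{j-1}$ and that this problem is not terminal. By (R1), a member of $G_{j-1}$ takes $\phi_j(\bA)$ into some pattern $\Omega_j$, and so takes $\bA$ into $L_j$. All later transformations belong to $G_j$, so by (R2) they keep this coordinate in $\Omega_j$. We thus arrive at a member of some $\KK$. The steps with $\Omega_j=\{0\}$ change neither $\bA$ nor the frame, and the other steps are exactly those of the algorithm. By Lemma \ref{weight}, there are at most $w-1$ of them.

\emph{Uniqueness.} Suppose that $\bC\in\KK$, $\bC'\in\KK'$, and $\bC'=\bC^g$ with $g\in G_0$. Assume that the two paths agree as far as $(G_{j-1},L_{j-1})$, with $j\le r$, and that $g\in G_{j-1}$. They then use the same coordinate $\phi_j$, and $g$ takes the reduced matrix $\phi_j(\bC)$ to the reduced matrix $\phi_j(\bC')$. By (R2), the paths use the same pattern and $g\in G_j$. By induction the paths coincide and $g\in G_r$, so $\bC'=\bC$. This completes (a) and (b). Taking $\bC'=\bC$ gives (c).

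\emph{Continuity.} Suppose that $\bA_k\to\bA$ and that $\bC(\bA_k)$ and $\bC(\bA)$ lie in $\KK$. The sequence $\bC(\bA_k)$ is bounded. Let $\bC'$ be any of its limit points. It lies in the closure of $\KK$, and by compactness $\bC'=\bC(\bA)^g$ for some $g\in G_0$. If $g\in G_{j-1}$, then (R3) gives $\phi_j(\bC')\in\Omega_j$, and (R2) gives $g\in G_j$. Hence $g\in G_r$ and $\bC'=\bC(\bA)$.
\end{proof}

\section{Canonical forms}

We now take $L_0=M_n$ under unitary congruence. The initial frame has $T=I$ and one plain strip, of type $0$ and size $n$. We call the resulting sets (\ref{cone}) the \emph{canonical cones} and their members the \emph{canonical matrices}.

Put $d_v=2$ if $\epsilon_v=-1$ and $d_v=1$ otherwise. A canonical matrix is a \emph{canonical block} if its terminal frame has only one label $v$ and $m_v=d_v$. The block is of \emph{orthogonal}, \emph{unitary}, or \emph{symplectic type} according as $\epsilon_v=1$, $0$, or $-1$.

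\begin{theorem}\label{main}
Let $A\in M_n$.

\noindent(a) $A$ is unitarily congruent to exactly one canonical matrix, which is obtained by at most $4n-3$ elementary reductions. The canonical matrices of size $n$ are the disjoint union of the finitely many cones (\ref{cone}).

\noindent(b) $A$ is unitarily congruent to a direct sum of canonical blocks. The summands are determined by $A$, apart from their order.

\noindent(c) The canonical blocks are exactly the indecomposable canonical matrices. Those of each size and type form a union of canonical cones.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{general} with $w=4n-2$.

Let $C$ be the canonical matrix of $A$. Its stabilizer is the group $G$ of its terminal frame. Cut each strip with label $v$ into $m_v/d_v$ consecutive pieces of size $d_v$. Let $\VV_{v,k}$ be the span of the columns of $T$ in the $k$th pieces of all strips with label $v$. These \emph{standard subspaces} form an orthogonal decomposition of $\mathbb C^n$.

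Consider any orthogonal decomposition $\mathbb C^n=\VV_1\oplus\dots\oplus\VV_q$. Let $Q$ be a unitary matrix whose columns are adapted to it, and let $R_j$ act as $-I$ on $\VV_j$ and as $I$ on $\VV_j^\perp$. Then $Q^*C\bar Q$ is block diagonal, conformally to the decomposition, if and only if every $R_j$ belongs to $G$. In that case we say that the decomposition \emph{splits} $C$. The standard decomposition splits $C$.

Suppose that $\VV_1,\dots,\VV_q$ split $C$. The $R_j$ are commuting involutions in $G\cong\prod_v\UU_{\epsilon_v}(m_v)$. In each factor with $\epsilon_v\neq0$, their common eigenspaces are $\JJ$-invariant. Hence some $g\in G$ diagonalizes all of them in every factor, with diagonal entries that are constant on each piece. Each $g^*\VV_j$ is then a sum of standard subspaces. Since $g$ fixes $C$, replacing $Q$ by $g^*Q$ does not change $Q^*C\bar Q$.

If all the resulting summands are indecomposable, each $g^*\VV_j$ must be a single standard subspace. Thus every decomposition of $C$ into indecomposable summands has, up to order and unitary congruence, the summands of the standard decomposition. Such decompositions exist by induction on $n$. In particular, $C$ is indecomposable if and only if there is only one standard subspace, which proves (c). Applying (a) to each indecomposable summand gives (b).
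\end{proof}

\medskip
The proof also shows how to compute the direct sum in (b). One reduces $A$, reads off the standard summands, and reduces each of them.

\begin{theorem}\label{parameters}
Consider the canonical blocks of size $n$.

\noindent(a) The largest dimension of a cone of blocks of orthogonal type is $n^2$.

\noindent(b) Each block of unitary type is unitarily congruent to a matrix $\left[\begin{smallmatrix}0_p&X\\Y&0_q\end{smallmatrix}\right]$ with $p+q=n$. The largest dimension of a cone of such blocks is $6\lfloor n^2/4\rfloor-n^2+1$.

\noindent(c) Blocks of symplectic type exist if and only if $n$ is even. Each is unitarily congruent to a matrix $B\otimes\Gamma$. The largest dimension of a cone of such blocks is $n^2/4$.
\end{theorem}

\begin{proof}
The terminal frame shows that the stabilizer of a block is conjugate to one of the following groups $H$:
\[
\{\pm I_n\},\qquad\{zI_p\oplus\bar zI_q:|z|=1\},\qquad\{I_{n/2}\otimes W:W\in\UU_{-1}(2)\}.
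\]
In the last case we have used $\bar W=\Gamma^{-1}W\Gamma$. The space $L^H$ of matrices fixed by $H$ is, respectively, $M_n$ or the space of matrices displayed in (b) or (c). Its real dimension is $2n^2$, $4pq$, or $n^2/2$. If $H'$ is the normalizer of $H$ in the unitary group, then $H'/H$ has dimension $n^2$, $p^2+q^2-1$, or $n^2/4$.

Let $L^\circ$ be the set of matrices whose stabilizer is exactly $H$. It is open in $L^H$, because the stabilizers of all matrices near a given one are conjugate to subgroups of its stabilizer \cite[Section II.5]{Bredon}. The compact group $H'/H$ acts freely on $L^\circ$, and two members of $L^\circ$ are unitarily congruent if and only if they lie in one orbit. If $L^\circ$ is nonempty, the quotient is a manifold of dimension
\[
n^2,\qquad 6pq-n^2+1,\qquad\text{or}\qquad n^2/4.
\]
Each canonical cone whose stabilizer is conjugate to $H$ is carried into $L^\circ$ by one unitary congruence. These finitely many cones map smoothly and injectively into the quotient, and together they cover it. Their largest dimension is therefore its dimension. It remains to show that $L^\circ\neq\varnothing$; in (b) we need this only for $q=\lfloor n/2\rfloor$, which maximizes $pq$.

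Let $B=\Sigma+K$, in which $\Sigma$ is diagonal with distinct positive entries and $K$ is skew symmetric with no zero entry off the diagonal. The stabilizer of $\Sigma$ consists of the diagonal sign matrices, so that of $B$ is $\{\pm I\}$. This settles (a). The skew-symmetric part of $B\otimes\Gamma$ is $\Sigma\otimes\Gamma$, whose stabilizer consists of direct sums of members of $\UU_{-1}(2)$. Preserving $K\otimes\Gamma$ forces the summands to be equal. This settles (c).

For (b), let $X\in M_{p,q}$ be diagonal with distinct entries greater than $1$, and let $Y$ have no zero entries and spectral norm less than $1$. Call the resulting matrix $A$. A member of its stabilizer commutes with
\[
AA^*=XX^*\oplus YY^*\qquad\text{and}\qquad A^T\bar A=Y^T\bar Y\oplus X^T\bar X.
\]
It therefore preserves the first $q$ and the last $q$ coordinate axes. Since $n\le2q+1$, it is diagonal. Preserving $Y$ then forces it to be $zI_p\oplus\bar zI_q$.
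\end{proof}

\section{Special cases}

In the initial frame, the first coordinate of $A$ is its symmetric part. Every canonical matrix therefore has the form $\Sigma+K$, in which $\Sigma$ is nonnegative diagonal with nonincreasing entries and $K$ is skew symmetric. Let
\[
\mathcal D=\{z\in\mathbb C:\operatorname{Re}z>0\}\cup\{it:t>0\}.
\]

\subsection{Small blocks and congruence normal matrices}

The canonical blocks of size one are $[\sigma]$, $\sigma\ge0$. Those of size two are
\begin{equation}\label{two}
\begin{bmatrix}\sigma_1&\kappa\\-\kappa&\sigma_2\end{bmatrix},\qquad\sigma_1\ge\sigma_2\ge0,\qquad
\begin{cases}\kappa\in\mathcal D&\text{if }\sigma_2>0,\\ \kappa>0&\text{if }\sigma_2=0.\end{cases}
\end{equation}
Indeed, once the symmetric part is reduced, $\kappa$ is normalized by one further reduction. It has kind 1 if $\sigma_1>\sigma_2>0$, kind 2 if $\sigma_1>\sigma_2=0$, kind 4 if $\sigma_1=\sigma_2>0$, and kind 5 if $\sigma_1=\sigma_2=0$.

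With $\epsilon=b=1$ in the definition of $F$, we have
\begin{equation}\label{HSblock}
F^T\begin{bmatrix}\sigma&\kappa\\-\kappa&\sigma\end{bmatrix}F=\begin{bmatrix}0&\sigma-i\kappa\\ \sigma+i\kappa&0\end{bmatrix}.
\end{equation}
Up to a unimodular factor, this is the block $\tau\left[\begin{smallmatrix}0&1\\ \mu&0\end{smallmatrix}\right]$ of \cite{HS}, with $\tau=|\sigma-i\kappa|>0$ and $\mu=(\sigma+i\kappa)/(\sigma-i\kappa)\ne1$. Their theorem is thus the following special case of Theorem \ref{main}.

\begin{corollary}[{\cite[Theorem 7.1]{HS}}]
The matrix $\bar AA$ is normal if and only if every canonical block of $A$ has size one or has the form (\ref{two}) with $\sigma_1=\sigma_2$.
\end{corollary}

\begin{proof}
The property is invariant under unitary congruence, and it holds for a direct sum exactly when it holds for each summand. The listed blocks have it by (\ref{HSblock}).

Conversely, let $C=\Sigma+K$ be a canonical block. Normality of $\bar CC$ is equivalent to $C\bar CC^T=C^T\bar CC$ \cite[Theorem 5.2]{HS}. The symmetric and skew-symmetric parts of this identity are
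\[
K\Sigma^2=\Sigma^2K\qquad\text{and}\qquad K\bar K\Sigma=\Sigma\bar KK.
\]
Since $C$ is indecomposable, the first forces $\Sigma=\sigma I$. If $\sigma=0$, Hua's theorem shows that $C$ has size at most two. If $\sigma>0$, the second identity says that the real skew-symmetric matrices $\operatorname{Re}K$ and $\operatorname{Im}K$ commute. One real orthogonal similarity then splits both into summands of size at most two.
\end{proof}

\subsection{Two examples in larger sizes}

Suppose that the symmetric part of $A$ has $n$ distinct positive singular values. After the first reduction there are $n$ labels, each of type $1$ and size $1$. Each later reduction has kind 1 and merges two labels. Read the entries $k_{jl}$ of $K$ with $j<l$ row by row, and call a nonzero entry a \emph{link} if $j$ and $l$ are not already connected by earlier links. Then $\Sigma+K$ is canonical if and only if every link lies in $\mathcal D$. It is a block if and only if there are $n-1$ links.

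Matrix inequalities arise from reductions of kind 2. Let $n=4$, and choose the pattern $\sigma I_2\oplus0_2$ for the symmetric part. The next coordinate has kind 2; choose $a=2$ and $b=0$. At each remaining step choose the nonzero pattern. This gives the following eight-dimensional cone of blocks of orthogonal type:
\[
\begin{bmatrix}\sigma&\kappa&\alpha&i\gamma\\-\kappa&\sigma&-i\gamma&\beta\\-\alpha&i\gamma&0&\nu\\-i\gamma&-\beta&-\nu&0\end{bmatrix},\qquad
\begin{array}{l}\kappa,\nu\in\mathbb C,\quad\sigma,\alpha,\beta,\gamma\in\mathbb R,\\ \sigma>0,\quad\operatorname{Re}\kappa>0,\\ \alpha>\beta>0,\quad\alpha\beta>\gamma^2.\end{array}
\]
This cone is not polyhedral. We do not know whether some other canonical form for unitary congruence consists of finitely many polyhedral cones in every size.

\subsection{Real matrices, quaternion matrices, and tuples}

\begin{corollary}\label{other}
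All the conclusions of Theorem \ref{general} hold for

\noindent(a) real $n$-by-$n$ matrices under orthogonal similarity;

\noindent(b) quaternion $n$-by-$n$ matrices under quaternion unitary similarity;

\noindent(c) tuples of the matrices in (a), or in (b), under simultaneous transformations;

\noindent(d) tuples of complex $n$-by-$n$ matrices under one unitary matrix, which acts on some members by congruence and on the others by *congruence.
\end{corollary}

\begin{proof}
Start with one label and one strip. For real matrices take type $1$ and size $n$, and for quaternion matrices take type $-1$ and size $2n$. In both cases let $L_0$ consist of the $\epsilon$-real matrices or tuples, under *congruence. For (d), take type $0$ and size $n$. Each of these problems has one label, so it is separated.
\end{proof}

\section{Comments on earlier work}

The plan of reducing one submatrix at a time under a shrinking group is due to Littlewood \cite{Lit}; Shapiro \cite{Shapiro} surveys related algorithms. Sergeichuk \cite{Ser} extended it to unitary representations of quivers. He divided the canonical matrices into finitely many families, proved uniqueness of the decomposition into indecomposables, and counted parameters. Theorems \ref{main} and \ref{parameters} are modeled on those results. For complex matrices under unitary *congruence, our algorithm uses only kinds 1 and 3 and is a variant of Littlewood's. We claim nothing new for that case.

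Merino and Sergeichuk \cite{MS} tried to extend Littlewood's algorithm to quaternion matrices. They succeeded for nonderogatory matrices, and they explained why their triangular reduction does not work in general. Corollary \ref{other}(b) covers all quaternion matrices, although its canonical matrices need not be triangular. For real matrices, \cite{Ser} reduces the classification to the complex case, and \cite{FHS} gives real canonical matrices when $A^2$ is normal.

Youla \cite{Youla} reduced an arbitrary matrix to a block triangular form by unitary congruence. Hong and Horn \cite{HH} expressed unitary congruence of two matrices as a simultaneous unitary similarity. Al'pin and Ikramov \cite{AI}, and then Gerasimova, Horn, and Sergeichuk \cite{GHS}, turned that criterion into finite tests. The latter paper also gives a test for the tuples in Corollary \ref{other}(d). These tests do not produce representatives of the classes. Ikramov \cite{Ik} described canonical forms for $2$-by-$2$ matrices, so the classification in (\ref{two}) is not new.

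The reductions in Lemma \ref{classical} are classical. The chains of subspaces in Lemma \ref{mixed} are adapted from the familiar classification of real subspaces of a complex vector space. The division of indecomposable objects into real, complex, and quaternion types is the standard one from representation theory; see Dyson \cite{Dyson}.

\end{document}
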